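\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\title[Sharp condition numbers for space-time sampling]{Sharp condition numbers for sampling the flow of a bandlimited function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
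We study how the condition number $\kappa$ of space-time sampling depends on the position of the sensors. For the heat flow of functions with spectrum in $[-c,c]$, Aldroubi, Gr\"ochenig, Huang, Jaming, Krishtal and Romero bounded the gaps between sensors by a multiple of $\kappa$. We prove that the largest possible gap has length $c^{-1}\ln\kappa$ plus a positive correction of exact order $(\ln\kappa)^{1/3}$. We also prove that the least condition number attainable at $1/m$ times the Nyquist density is $\exp(2m\ln m+O(m))$. For equispaced sensors at this density, we find the order at which stability degenerates near the blind spots. On the $N$-term prolate, sparse sinc and Fourier polynomial models, this improves the known lower frame bound $\exp(-O(N+m^2\ln m))$ to $N^{-2}\exp(-2m\ln m-O(m))$, which is optimal in both parameters.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the numerical price of replacing sensors by repeated measurements in time. The unknown signal belongs to the Paley-Wiener space
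\[
PW_c=\{f\in L^2(\R):\supp\widehat f\subseteq[-c,c]\},\qquad
\widehat f(\xi)=\int_\R f(x)e^{-ix\xi}\dd x .
\]
Let $\Phi$ be the class of kernels $\phi\in L^1(\R)$ with $\widehat\phi(0)=1$ and $0<\widehat\phi\le1$ on $[-c,c]$. For $\phi\in\Phi$ we put
\[
\psi=-\ln\widehat\phi,\qquad \tau=\max_{[-c,c]}\psi,\qquad \widehat{f_t}=e^{-t\psi}\widehat f ,
\]
and we assume that $\tau>0$. The subclass $\Phi_*$ consists of the kernels for which $\psi$ is even and, for some $\gamma\in(0,1]$,
\begin{equation}\label{eq:star}
\psi(\xi)-\psi(\eta)\ge\gamma(\xi^2-\eta^2),\qquad 0\le\eta\le\xi\le c .
\end{equation}

\begin{example}\label{ex}
The heat flow has $\psi(\xi)=\sigma^2\xi^2$, so that $\tau=(\sigma c)^2$. Fractional diffusion has $\psi(\xi)=|\xi|^\alpha$ with $0<\alpha<2$, and $\alpha=1$ gives harmonic extension to a half-plane. All these kernels are in $\Phi_*$.
\end{example}

Sensors placed on a discrete set $\Lambda\subset\R$ record the energy
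\[
Q_\Lambda(f)=\int_0^1\sum_{\lambda\in\Lambda}|f_t(\lambda)|^2\dd t .
\]
(A time interval $[0,L]$ is handled by replacing $\psi$ with $L\psi$.) We call $\Lambda$ \emph{stable} if, for some $A,B>0$,
\begin{equation}\label{eq:frame}
A\norm f^2\le Q_\Lambda(f)\le B\norm f^2,\qquad f\in PW_c .
\end{equation}
The \emph{condition number} $\kappa(\Lambda)$ is the ratio $B/A$ of the optimal bounds, and $\kappa(\Lambda)=\infty$ if $\Lambda$ is not stable.

\begin{problem}\label{pro}
How small can $\kappa(\Lambda)$ be if $\Lambda$ has a given gap, or a given density? If $\Lambda$ is an unstable lattice, what is the best lower bound in \eqref{eq:frame} on a restricted class of signals?
\end{problem}

\subsection{Sampling the heat flow}
Lu and Vetterli \cite{LV} found that lattices below the Nyquist density $c/\pi$ are unstable for the heat flow, while suitable periodic patterns of sub-Nyquist density are stable. Stability estimates for periodic patterns and discrete times, based on inverse Vandermonde matrices, appear in \cite{ADK}. The work closest to ours is that of Aldroubi, Gr\"ochenig, Huang, Jaming, Krishtal and Romero \cite{AGHJKR}, from which we take the setting and the signal models. They proved \cite[Theorems 1.4 and 4.4]{AGHJKR} that the gaps of a stable set are $O(\kappa)$, and hence that the lower Beurling density
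\[
D^-(\Lambda)=\liminf_{r\to\infty}\inf_{x\in\R}\frac{\#(\Lambda\cap[x-r,x+r])}{2r}
\]
is at least of order $1/\kappa$. Gap and density estimates for convolutions on $\ell^2(\Z)$ were later obtained in \cite{HNTX}. For a class of even kernels, Ulanovskii and Zlotnikov \cite{UZ} characterized the separated sets that are stable for every bandwidth. Their proof is by compactness and does not estimate $\kappa$. See \cite{survey} for a recent survey.

Our first theorem shows that the maximal gap is logarithmic in $\kappa$. It gives the leading constant and the order of the next term. Throughout, $C$ denotes constants larger than $1$ that depend only on $c$ and $\phi$ and may change from line to line.

\begin{theorem}\label{thm:gap}
For the heat flow, let $\mathcal K(R)=\inf\{\kappa(\Lambda):\Lambda\cap(-R,R)=\emptyset\}$. Then, for all $R\ge R_0(c,\sigma)$,
\[
2cR-9(\tau^2cR)^{1/3}\ \le\ \ln\mathcal K(R)\ \le\ 2cR-\tfrac1{60}(\tau^2cR)^{1/3}.
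\]
\end{theorem}

Thus a set with condition number $\kappa$ meets every interval of length
\[
c^{-1}\ln\kappa+C(1+\ln\kappa)^{1/3},
\]
and this becomes false if $C$ is replaced by a small positive number. The exponent $2cR$ is familiar from the static concentration problem, where it is exact up to $O(\ln R)$ by a theorem of Fuchs \cite{Fuchs}. The cube root measures what diffusion adds. Other kernels are treated in Proposition \ref{prop:other}.

The optimal density bound is not the reciprocal of the optimal gap bound. It is larger by a factor of order $\ln\ln\kappa$, and it requires no smoothness of $\widehat\phi$.

\begin{theorem}\label{thm:density}
\begin{enumerate}
\item[(i)] Let $\phi\in\Phi$ and let $k\ge1$ be an integer. If $D^-(\Lambda)<\frac{c}{\pi k}$, then
\[
\kappa(\Lambda)\ge\frac{k!^2}{4(1+\tau)^2}\Bigl(\frac4\tau\Bigr)^{2k}.
\]
\item[(ii)] Let $\phi\in\Phi_*$ and let $m\ge2$ be an integer. The set $\Lambda_m=\frac\pi c(\{0,1\}+2m\Z)$, of density $\frac c{\pi m}$, satisfies $\kappa(\Lambda_m)\le C^m m!^2$.
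\end{enumerate}
\end{theorem}

For $\phi\in\Phi_*$, the least condition number at $m$-fold undersampling is therefore $\exp(2m\ln m+O(m))$. It also follows that
\[
D^-(\Lambda)\ge(2-o(1))\,\frac c\pi\,\frac{\ln\ln\kappa}{\ln\kappa},\qquad\kappa=\kappa(\Lambda)\to\infty,
\]
and that the constant $2$ cannot be increased.

We next consider the lattice $\frac{m\pi}c\Z$ with $m\ge2$, and write $Q_m$ for its energy.

\medskip\noindent{\bf Blind spots.}
Let $Z_m=\{ck/m:k\in\Z,\ 1\le|k|\le m-1\}$. These are the frequencies at which stability is lost, and the loss is quadratic for every $m$.

\begin{theorem}\label{thm:blind}
Let $\phi\in\Phi_*$ and $m\ge2$. For every $f\in PW_c$,
\[
Q_m(f)\ge\frac1{C^m m!^2}\int_{-c}^c\dist(\xi,Z_m)^2\,|\widehat f(\xi)|^2\dd\xi .
\]
\end{theorem}

For frequencies at distance at least $2c\eta/m$ from the blind spots, this gives the lower bound $\eta^2m^{-2m}C^{-m}$. The corresponding bound in \cite[Proposition 2.12]{AGHJKR} carries the factors $\eta^{m(m-1)}$ and $m^{-2m^2}$.

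\medskip\noindent{\bf Signal models.}
For $N\ge1$, let $V_N$ be one of the following classes, where $\sinc x=\sin x/x$:
\begin{enumerate}
\item[(a)] the span of the prolate spheroidal wave functions $S_0,\dots,S_N$ of bandwidth $c$, associated with the interval $[-1,1]$;
\item[(b)] the sums $\sum_{n=1}^Na_n\sinc c(x-\lambda_n)$ with arbitrary $a_n\in\C$ and $\lambda_n\in\R$;
\item[(c)] the span of the derivatives of $\sinc(cx)$ of orders $0,\dots,N$.
\end{enumerate}
Put $A_m(V_N)=\inf\{Q_m(f):f\in V_N,\ \norm f=1\}$. For the heat flow, \cite[Theorem 1.6]{AGHJKR} states that $A_m(V_N)\ge\exp(-C(N+m^2\ln m))$. We show that the decay in $N$ is only polynomial.

\begin{theorem}\label{thm:models}
Let $\phi\in\Phi_*$ and $m\ge2$. In each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)},
\begin{equation}\label{eq:modlow}
A_m(V_N)\ge\frac1{C^m m!^2N^2},\qquad N\ge1 .
\end{equation}
For the heat flow this is optimal: in each of the three cases,
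\begin{equation}\label{eq:modup}
\limsup_{N\to\infty}N^2A_m(V_N)\le\frac{C^m}{m!^2}.
\end{equation}
\end{theorem}

\begin{remark}
We do not determine the base of the factors $C^m$, nor the exact coefficient of the cube root in Theorem \ref{thm:gap}.
\end{remark}

\subsection{Technical overview}
The record of a sensor is an entire function of time. Its $k$-th derivative at $t=0$ can be extracted from the data at a cost of about $k!$, and $m$-fold undersampling requires about $m$ derivatives per sensor. This accounts for the factor $m!^2$. We obtain the cost from Tur\'an's method for exponential sums \cite{Turan}. We obtain the number of derivatives from a dimension count in the manner of Landau \cite{Landau} and of Ramanathan and Steger \cite{RS}. For the set $\Lambda_m$, positive and negative aliased frequencies interlace, and Hermite's classical Bezoutian form turns this into a positivity statement.

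For the signal models, \cite{AGHJKR} uses Remez-Tur\'an inequalities on a fixed set, which cost an exponential in $N$. Theorem \ref{thm:blind} lets us come within distance of order $1/N$ of the blind spots. At that scale a pointwise inequality is enough.

For the gap, we test with the Fourier transform of Kaiser's window \cite{KS}, pulled back from the sensors by a distance of order $R^{1/3}$. To see that this loss is unavoidable, we start from the Phragm\'en-Lindel\"of majorant of a doubly slit plane, which goes back to Akhiezer and Levin. We improve it near the ends of the gap by solving the heat equation backwards along a complex line.

\subsection{Paper organization and conventions}
Section \ref{sec:blind} proves Theorem \ref{thm:blind}, and Section \ref{sec:models} proves Theorem \ref{thm:models}. Section \ref{sec:gap} deals with general sensor sets and proves Theorems \ref{thm:density} and \ref{thm:gap}.

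Replacing $f(x)$, $\Lambda$, $\psi(\xi)$ by $f(x/c)$, $c\Lambda$, $\psi(c\xi)$ changes neither $\kappa$ nor $\tau$. \emph{From now on the bandwidth is $1$.} The letter $c$ remains only as the parameter of the prolate functions, and the heat flow has $\psi(\xi)=\tau\xi^2$. Unmarked norms are $L^2$ norms.

\section{Stability near the blind spots}\label{sec:blind}

\subsection{Aliased frequencies}
We recall the usual reduction to finite dimensions, as in \cite[Lemma 2.2]{AGHJKR}. For an integer $M\ge1$ and $|\theta|<1/M$, let
\begin{equation}\label{eq:nodes}
z_j=\frac{2j-M-1}M,\qquad \xi_j=z_j+\theta,\qquad x_j=\psi(\xi_j),\qquad 1\le j\le M .
\end{equation}
Up to endpoints, the intervals swept out by the $\xi_j$ tile $[-1,1]$. Hence
\[
\norm{\widehat f}^2=\int_{-1/M}^{1/M}\sum_j|\widehat f(\xi_j)|^2\dd\theta .
\]
For $n\in\Z$ we have $e^{iM\pi n\xi_j}=\pm e^{iM\pi n\theta}$, with a sign independent of $j$. Fourier inversion and Parseval's identity for Fourier series give, for $h\in\R$,
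\begin{equation}\label{eq:fiber}
Q_{h+M\pi\Z}(f)=\frac1{2\pi^2M}\int_{-1/M}^{1/M}\int_0^1\Bigl|\sum_{j=1}^M\widehat f(\xi_j)e^{ih\xi_j}e^{-tx_j}\Bigr|^2\dd t\dd\theta .
\end{equation}
Taking $M=1$ shows that
\begin{equation}\label{eq:upper}
Q_\Lambda(f)\le\norm f^2/\pi\qquad\text{whenever }\Lambda\subseteq h+\pi\Z .
\end{equation}
If $\phi\in\Phi_*$, then for all but finitely many $\theta$ the $\xi_j$ are nonzero and the $x_j$ are distinct. We discard the exceptional $\theta$ when we estimate the integrand from below.

\subsection{The cost of a time derivative}
Let $|p|_1$ be the sum of the moduli of the coefficients of a polynomial $p$.

\begin{lemma}\label{lem:turan}
Let $x_1,\dots,x_M\in[0,\tau]$ be distinct, and let $u(t)=\sum_ja_je^{-tx_j}$. For every polynomial $p$ of degree at most $k$,
\[
\Bigl|\sum_ja_jp(x_j)\Bigr|\le Me^{3\tau}16^M\,k!\,|p|_1\,\norm u_{L^2(0,1)} .
\]
\end{lemma}

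\begin{proof}
Fix $z\in\C$ with $|z|\le1$ and $s\in[0,1/M]$. Put $w=M(z-s)$, so that $|w|\le2M$, and put $v_j=e^{-x_j/M}\in[e^{-\tau/M},1]$. Let $q(v)=\sum_{n<M}q_nv^n$ interpolate $F(v)=v^w$ at the $v_j$. In Newton's form,
\[
q(v)=\sum_{r=0}^{M-1}F[v_1,\dots,v_{r+1}]\prod_{i=1}^r(v-v_i).
\]
By the Hermite-Genocchi formula, the divided difference of order $r$ is bounded by
\[
\max_{[e^{-\tau/M},1]}\frac{|F^{(r)}|}{r!}\le e^{3\tau}\Bigl|\binom wr\Bigr|\le e^{3\tau}\binom{2M+r-1}r\le e^{3\tau}8^M .
\]
Thus $|q|_1\le e^{3\tau}16^M$. Since
\[
u(z)=\sum_ja_je^{-sx_j}v_j^w=\sum_{n<M}q_nu(s+n/M),
\]
averaging over $s$ gives $|u(z)|\le Me^{3\tau}16^M\norm u_{L^1(0,1)}$. Now apply Cauchy's estimate on the unit disc to $u^{(l)}(0)=(-1)^l\sum_ja_jx_j^l$ for $l\le k$.
\end{proof}

\subsection{The weighted inequality}

\begin{proof}[Proof of Theorem \ref{thm:blind}]
Take $M=m$ in \eqref{eq:nodes}, and put $a_j=\widehat f(\xi_j)$ and $u(t)=\sum_ja_je^{-tx_j}$. Lemma \ref{lem:turan}, applied to $p(x)=\prod_{i\ne j}(x-x_i)$, and \eqref{eq:star} give
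\begin{equation}\label{eq:aj}
|a_j|\,\gamma^{m-1}\prod_{i\ne j}|\xi_j-\xi_i|\prod_{i\ne j}|\xi_j+\xi_i|\le C^m m!\,\norm u_{L^2(0,1)} .
\end{equation}
The first product equals $(2/m)^{m-1}(j-1)!\,(m-j)!$, which is at least $m!/m^m\ge e^{-m}$.

Arrange the factors of the second product as $y_1\le\dots\le y_{m-1}$. The numbers $\xi_j+\xi_i$ are $2/m$-separated and $l$ of them lie in $[-y_l,y_l]$, so $y_l\ge(l-1)/m$. Moreover, for $i\neq j$,
\[
\xi_j+\xi_i=2\Bigl(\xi_j-\frac{j-i}m\Bigr)\qquad\text{and}\qquad\frac{j-i}m\in Z_m ,
\]
so $y_1\ge\dist(\xi_j,Z_m)$. The second product is therefore at least
\[
\dist(\xi_j,Z_m)\,\frac{(m-2)!}{m^{m-2}}\ge e^{-m}\dist(\xi_j,Z_m).
\]
Insert both bounds in \eqref{eq:aj}, square, sum over $j$, and integrate in $\theta$. The theorem follows from \eqref{eq:fiber}.
\end{proof}

\section{Optimal frame bounds for the signal models}\label{sec:models}

After rescaling, $f\in V_N$ means that the restriction of $\widehat f$ to $[-1,1]$ is, respectively, a combination of $S_0,\dots,S_N$, an exponential sum with at most $N$ real frequencies, or a polynomial of degree at most $N$. In case (a) we have used that $\widehat{S_n}(c\xi)$ is a nonzero multiple of $S_n(\xi)$ on $[-1,1]$. We also use the following standard facts \cite{SP}. The $S_n$ form an orthogonal basis of $L^2(-1,1)$, and they are the eigenfunctions of the self-adjoint operator
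\[
\mathcal L_c=-\frac{\mathrm d}{\mathrm d\xi}(1-\xi^2)\frac{\mathrm d}{\mathrm d\xi}+c^2\xi^2 .
\]
Comparison with the Legendre operator $\mathcal L_0$ shows that the eigenvalues satisfy $n(n+1)\le\chi_n\le n(n+1)+c^2$.

\subsection{The lower bound}

\begin{lemma}\label{lem:point}
There is a constant $C_1\ge1$, depending only on $c$, such that
\[
|\widehat f(\xi)|^2\le\frac{C_1N}{1-|\xi|}\norm{\widehat f}^2,\qquad f\in V_N,\quad|\xi|<1 .
\]
\end{lemma}

\begin{proof}
Let $g=\widehat f|_{[-1,1]}$ and $d=1-|\xi|$. Borwein and Erd\'elyi \cite{BE} proved that every $g$ in an $n$-dimensional translation-invariant space of continuous functions on $\R$ satisfies
\[
\max_{[-1+\delta,1-\delta]}|g|^2\le\frac{2n}{\delta}\norm g_{L^2(-1,1)}^2,\qquad0<\delta<1 .
\]
This settles (b) and (c), where $n\le N+1$.

In case (a), $\int_{-1}^1(1-y^2)|g'(y)|^2\dd y\le\langle\mathcal L_cg,g\rangle\le\chi_N\norm g^2$. On $J=[\xi-d/2,\xi+d/2]$ we have $1-y^2\ge d/2$. Therefore
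\[
|g(\xi)|^2\le d^{-1}\norm g^2+2\norm g\,\norm{g'}_{L^2(J)}\le\bigl(d^{-1}+2\sqrt{2\chi_N/d}\bigr)\norm g^2 .
\]
Since $d\le1$ and $\chi_N\le N(N+1)+c^2$, the claim follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:modlow}]
Let $\delta=(16C_1m^2N)^{-1}$ and $\mathcal O=\{\xi:\dist(\xi,Z_m)<\delta\}$. Then $|\mathcal O|\le4m\delta$, and $1-|\xi|\ge1/(2m)$ on $\mathcal O$. By Lemma \ref{lem:point}, $\int_{\mathcal O}|\widehat f|^2\le\frac12\norm{\widehat f}^2$ for $f\in V_N$. Hence
\[
\int_{-1}^1\dist(\xi,Z_m)^2|\widehat f(\xi)|^2\dd\xi\ge\tfrac12\delta^2\norm{\widehat f}^2 ,
\]
and Theorem \ref{thm:blind} applies.
\end{proof}

\subsection{Nearly invisible signals}

\begin{proof}[Proof of \eqref{eq:modup}]
We write $C_m$ for constants that may also depend on $m$. Take $M=m$ in \eqref{eq:nodes} and define
\[
v_j(\theta)=\frac{\theta}{\prod_{i\ne j}(\xi_j^2-\xi_i^2)}=\frac\theta{\prod_{i\ne j}(z_j-z_i)(z_j+z_i+2\theta)} .
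\]
We have $z_j+z_i\in\frac2m\Z$, and this sum vanishes only for $i=m+1-j$. So $v_j$ extends smoothly to $|\theta|\le1/(2m)$. For $j=1$, the factor with $i=m$ is $4z_1\theta$ and the other factors have modulus at most $1$. Thus $|v_1(0)|\ge1/4$. The sum $\sum_jv_j(\theta)e^{-t\tau\xi_j^2}$ is $\theta$ times a divided difference of $y\mapsto e^{-t\tau y}$ of order $m-1$, so
\begin{equation}\label{eq:dd}
\Bigl|\sum_jv_j(\theta)e^{-t\tau\xi_j^2}\Bigr|\le|\theta|\frac{\tau^{m-1}}{(m-1)!},\qquad0\le t\le1 .
\end{equation}

Let $N$ be large, and let $n$ be the largest odd integer with $n\le N/6$. In cases (a) and (c) put
\[
K(\theta)=\Bigl(\frac{2T_n(\theta/2)}{n\theta}\Bigr)^3,\qquad\ell(\theta)=\theta ,
\]
where $T_n$ is the Chebyshev polynomial; recall that $|T_n(y)|=|\sin(n\arcsin y)|$ for odd $n$. In case (b) put $K(\theta)=(\sin n\theta/(n\sin\theta))^3$ and $\ell(\theta)=\sin\theta$. In all cases $|K|\le C\min(1,|n\theta|^{-3})$ on $[-2,2]$, and $|K|\ge1/C$ on $[-1/n,1/n]$. In particular
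\begin{equation}\label{eq:K}
\norm{\theta^kK}_{L^2(-2,2)}\le Cn^{-k-1/2},\qquad k=0,1,2 .
\end{equation}

Define $f_0\in PW_1$ by $\widehat{f_0}(z_j+\theta)=v_j(\theta)K(\theta)$ for $|\theta|\le1/(2m)$ and $1\le j\le m$, and by $\widehat{f_0}=0$ elsewhere. By \eqref{eq:fiber}, \eqref{eq:dd} and \eqref{eq:K}, for large $n$,
\begin{equation}\label{eq:f0}
\norm{f_0}\ge C^{-1}n^{-1/2},\qquad Q_m(f_0)^{1/2}\le C\frac{\tau^{m-1}}{(m-1)!}\,n^{-3/2}.
\end{equation}
We approximate $f_0$ by the function $f\in PW_1$ with
\[
\widehat f(\xi)=\sum_{j=1}^m\bigl(v_j(0)+v_j'(0)\ell(\xi-z_j)\bigr)K(\xi-z_j),\qquad|\xi|\le1 .
\]
For $|\theta|\le2$, the difference between $v_j(0)+v_j'(0)\ell(\theta)$ and $v_j(\theta)\un_{\{|\theta|\le1/(2m)\}}$ is at most $C_m\theta^2$. So \eqref{eq:K} gives
\begin{equation}\label{eq:approx}
\norm{f-f_0}\le C_mn^{-5/2}.
\end{equation}
In case (b), $\widehat f$ has at most $6n-3$ frequencies. In the other cases it is a polynomial of degree at most $3n-2\le N/2$. Thus $f\in V_N$ in cases (b) and (c).

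Case (a) needs one more step. Let $\mathcal P$ be the space of polynomials of degree at most $N/2$. Let $\Pi$ be the orthogonal projection of $L^2(-1,1)$ onto the closed span of $\{S_k:k>N\}$, and let $\varepsilon$ be the norm of $\Pi|_{\mathcal P}$, attained at a unit vector $p$. The operator $\mathcal L_0$ maps $\mathcal P$ into itself with norm at most $\frac N2(\frac N2+1)$. From $\mathcal L_c\Pi p=\Pi\mathcal L_0p+c^2\Pi(\xi^2p)$ we obtain
\[
(N+1)(N+2)\varepsilon\le\tfrac N2\bigl(\tfrac N2+1\bigr)\varepsilon+c^2 ,
\]
so $\varepsilon\le2c^2N^{-2}$. Since $\norm f\le C_mn^{-1/2}$, replacing $\widehat f$ by $\widehat f-\Pi\widehat f$ preserves \eqref{eq:approx} and places $f$ in $V_N$.

In all cases, \eqref{eq:upper}, \eqref{eq:f0} and \eqref{eq:approx} now yield
\[
A_m(V_N)^{1/2}\le C\frac{\tau^{m-1}}{(m-1)!}\,n^{-1}+C_mn^{-2}
\]
for large $N$. This implies \eqref{eq:modup}.
\end{proof}

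\begin{remark}
Theorem \ref{thm:blind} is also optimal for the heat flow. If it held with a constant $a$ and a weight $\dist(\xi,Z_m)^p$, the proof of \eqref{eq:modlow} would give $A_m(V_N)\ge a(16C_1m^2N)^{-p}$. By \eqref{eq:modup}, this forces $p\ge2$, and $a\le C^m/m!^2$ when $p=2$.
\end{remark}

\section{Optimal sensor density and maximal gaps}\label{sec:gap}

To bound $\kappa(\Lambda)$ from below we may assume that \eqref{eq:frame} holds. We first convert the upper frame bound into a static one.

\begin{lemma}\label{lem:bessel}
Let $\phi\in\Phi$, assume \eqref{eq:frame}, and put $B_0=(1+\tau)^2B$. Then
\begin{equation}\label{eq:bessel}
\sum_{\lambda\in\Lambda}|g(\lambda)|^2\le B_0\norm g^2,\qquad g\in PW_1 ,
\end{equation}
and every interval of length $2$ contains at most $5B_0$ points of $\Lambda$.
\end{lemma}

\begin{proof}
Since $\int_0^1e^{-t\psi}\dd t\ge1/(1+\tau)$, we can write $g=\int_0^1f_t\dd t$ with $f\in PW_1$ and $\norm f\le(1+\tau)\norm g$. By Cauchy-Schwarz, $\sum_\lambda|g(\lambda)|^2\le Q_\Lambda(f)$, which gives \eqref{eq:bessel}. For the last claim, take for $g$ a translate of $\sinc$ and note that $\pi/\sin^21<5$.
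\end{proof}

\subsection{A lower bound for the density}

\begin{proof}[Proof of Theorem \ref{thm:density}(i)]
Define $g_j\in PW_1$ by $\widehat{g_j}=\psi^j\un_{[-1,1]}$, and put
\[
\Sigma(f)=\sum_{\lambda\in\Lambda}\sum_{j=0}^{k-1}|(f*g_j)(\lambda)|^2 .
\]
Let $\sum_{j<k}\beta_j(t)x^j$ interpolate $x\mapsto e^{-tx}$ at the $k$ Chebyshev nodes of $[0,\tau]$. For $0\le t\le1$, the $\beta_j$ are bounded and the error on $[0,\tau]$ is at most $\varepsilon=2(\tau/4)^k/k!$. Hence $\norm{f_t-\sum_j\beta_j(t)f*g_j}\le\varepsilon\norm f$. By \eqref{eq:bessel},
\[
Q_\Lambda(f)^{1/2}\le C_k\,\Sigma(f)^{1/2}+\varepsilon B_0^{1/2}\norm f ,
\]
with $C_k$ independent of $f$. We will show that $\inf_{\norm f=1}\Sigma(f)=0$. This gives $A\le\varepsilon^2B_0$, which is the assertion.

First we claim that
\[
\omega(r):=\sup_{y\in\R}\sum_{j<k}\ \sum_{\lambda\in\Lambda,\ |\lambda-y|>r}|g_j(\lambda-y)|^2\longrightarrow0\qquad(r\to\infty).
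\]
By \eqref{eq:bessel} and density, it suffices to prove this with $g_j$ replaced by a function $h$ with $\widehat h\in C_c^\infty(-1,1)$. Then $xh\in PW_1$, and the inner sum is at most $r^{-2}B_0\norm{xh}^2$. The claim follows.

By hypothesis there are $\delta>0$ and arbitrarily long intervals $I$ with $k\,\#(\Lambda\cap I)\le(1-2\delta)|I|/\pi$. The functions $e_n=\pi^{-1/2}\sinc(\cdot-\pi n)$ are orthonormal, and $e_n*g_j=\sqrt\pi\,g_j(\cdot-\pi n)$. Fix $r>\pi$, and let $V$ be the span of the $e_n$ with $\dist(\pi n,\R\setminus I)>r$. Let $V'\subseteq V$ be the subspace defined by the conditions $(f*g_j)(\lambda)=0$ for $j<k$ and $\lambda\in\Lambda\cap I$. If $I$ is long enough, then $\dim V'\ge\delta|I|/\pi\ge\delta\dim V>0$.

On $V'$, the form $\Sigma$ coincides with its part over $\lambda\notin I$. That part is nonnegative, and its trace on $V$ is at most $\pi\omega(r)\dim V$. So some unit vector $f\in V'$ has $\Sigma(f)\le\pi\omega(r)/\delta$. Let $r\to\infty$.
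\end{proof}

\subsection{Pairs of sensors attain the bound}

\begin{proof}[Proof of Theorem \ref{thm:density}(ii)]
After a translation, $\Lambda_m=\{\pm\pi/2\}+2m\pi\Z$. By \eqref{eq:upper} we have $B\le1/\pi$. Take $M=2m$ in \eqref{eq:nodes} and put
\[
a_j=\widehat f(\xi_j),\qquad b_j=a_j\cos\frac{\pi\xi_j}2,\qquad d_j=a_j\sin\frac{\pi\xi_j}2,
\]
\[
E^2=\int_0^1\Bigl|\sum_jb_je^{-tx_j}\Bigr|^2+\Bigl|\sum_jd_je^{-tx_j}\Bigr|^2\dd t .
\]
By \eqref{eq:fiber} and the parallelogram law, $Q_{\Lambda_m}(f)=(2\pi^2m)^{-1}\int E^2\dd\theta$. It is therefore enough to prove, for almost every $\theta$, that
\begin{equation}\label{eq:goal}
\max_j|a_j|\le C^m m!\,E .
\end{equation}

\emph{Step 1: clusters.} Relabel the nodes so that $|\xi_1|<\dots<|\xi_{2m}|$. Then $x_1<\dots<x_{2m}$, and the signs of the $\xi_j$ alternate. With $\vartheta=|\xi_1|\in(0,\frac1{2m})$ we have
\[
|\xi_{2l}|=\frac lm-\vartheta,\qquad|\xi_{2l+1}|=\frac lm+\vartheta .
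\]
If $\vartheta\le\frac1{4m}$, group the indices into the clusters $\{1\},\{2,3\},\dots,\{2m-2,2m-1\},\{2m\}$. Otherwise use $\{1,2\},\dots,\{2m-1,2m\}$. In both cases there are at most $m+1$ clusters. If $j$ belongs to a pair, we denote its partner by $j'$. For such $j$ we have $\frac1{4m}\le|\xi_j|\le1-\frac1{4m}$, so
\begin{equation}\label{eq:sin}
|\sin\pi\xi_j|\ge1/(2m).
\end{equation}
If $i$ and $j$ are in different clusters, then $\bigl||\xi_i|-|\xi_j|\bigr|\ge|i-j|/(3m)$. By \eqref{eq:star}, $|x_i-x_j|\ge\gamma(|i-j|/3m)^2$, and the right side is less than $1$. So for any set $S$ of indices outside the cluster of $j$,
\begin{equation}\label{eq:prod}
\prod_{i\in S}|x_i-x_j|\ge\gamma^{2m}\Bigl(\frac{(j-1)!\,(2m-j)!}{(3m)^{2m-1}}\Bigr)^2\ge C^{-m}.
\end{equation}

\emph{Step 2: a definite form.} Let $W(x)=\prod_j(x-x_j)=\sum_nw_nx^n$. The polynomial
\[
\frac{W(x)-W(y)}{x-y}=\sum_{k+l<2m}w_{k+l+1}x^ky^l
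\]
takes the value $\delta_{ij}W'(x_j)$ at $(x_i,x_j)$. Multiplying by $b_i\overline{d_j}$ and summing gives
\[
\frac12\sum_j|a_j|^2\sin(\pi\xi_j)W'(x_j)=\sum_{k+l<2m}w_{k+l+1}\Bigl(\sum_ib_ix_i^k\Bigr)\Bigl(\sum_j\overline{d_j}\,x_j^l\Bigr).
\]
We have $|W|_1\le(1+\tau)^{2m}$ and $k!\,l!\le(2m)!\le4^m m!^2$. By Lemma \ref{lem:turan}, the right side has modulus at most $C^m m!^2E^2$. On the left, both $\sin(\pi\xi_j)$ and $W'(x_j)$ alternate in sign, so there is no cancellation. For a paired index $j$, \eqref{eq:sin} and \eqref{eq:prod} then give $|a_j|^2|x_j-x_{j'}|\le C^m m!^2E^2$. As $|x_j-x_{j'}|\le\tau$, we conclude that
\begin{equation}\label{eq:twin}
|a_j|\,|x_j-x_{j'}|\le C^m m!\,E .
\end{equation}

\emph{Step 3: isolating a cluster.} Choose a representative index in each cluster, and fix a cluster $J$. Let $p$ be the Lagrange polynomial, of degree at most $m$, that equals $1$ at the node $x_i$ representing $J$ and $0$ at the other representative nodes. By \eqref{eq:prod}, $|p|_1\le C^m$, and hence $|p'|\le C^m$ on $[0,\tau]$. Thus $p(x_i)=\un_J(i)$ if $i$ is a representative, and $|p(x_i)-\un_J(i)|\le C^m|x_i-x_{i'}|$ if it is not. Lemma \ref{lem:turan} and \eqref{eq:twin} give
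\[
\Bigl|\sum_{i\in J}b_i\Bigr|\le\Bigl|\sum_ib_ip(x_i)\Bigr|+C^m\sum_{i\text{ paired}}|a_i||x_i-x_{i'}|\le C^m m!\,E .
\]
The same holds for the $d_i$. Therefore
\[
\Bigl|\sum_{i\in J}a_ie^{\pm i\pi\xi_i/2}\Bigr|\le C^m m!\,E
\]
for both signs, where $i$ in the exponent's coefficient is the imaginary unit. If $J$ is a singleton, this is the bound in \eqref{eq:goal}. If $J=\{j,j'\}$, it is a $2\times2$ system with unimodular entries and determinant of modulus $2|\sin(\pi(\xi_j-\xi_{j'})/2)|$. This is at least $2/m$, because $1/m\le|\xi_j-\xi_{j'}|\le2-1/m$. Solving the system proves \eqref{eq:goal}.
\end{proof}

\subsection{Hiding a signal in a gap}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:gap}]
Let $\Lambda\cap(-R,R)=\emptyset$ with $R$ large. Put $s=4(\tau^2R)^{1/3}$, $r=R-s\ge1$, and
\[
f(x)=\sinc\sqrt{x^2-r^2}.
\]
This function is entire, of exponential type $1$, and $|f(x)|\le\min(1,(|x|-r)^{-1})$ for $|x|\ge r$. So $f\in PW_1$ and $\int_{|x|\ge r}|f|^2\le4$. Also
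\begin{equation}\label{eq:big}
\norm f^2\ge\pi|f(0)|^2=\pi r^{-2}\sinh^2r .
\end{equation}

We have $f_t=G_t*f$ with the probability density $G_t(x)=(4\pi\tau t)^{-1/2}e^{-x^2/(4\tau t)}$. Hence $|f_t|^2\le G_t*|f|^2$. By Lemma \ref{lem:bessel},
\[
\sum_\lambda G_t(\lambda-y)\le10B_0\sum_{n\ge0}G_t(2n)\le10B_0(G_t(0)+1),\qquad y\in\R,
\]
and the right side is integrable over $0<t<2$. So the region $|y|\ge r$ contributes at most $CB$ to
\[
\int_\R|f(y)|^2\int_0^1\sum_\lambda G_t(\lambda-y)\dd t\dd y .
\]

Now let $|y|=r-v$ with $0\le v\le r$. Then $|f(y)|\le e^{\sqrt{r^2-y^2}}\le e^{\sqrt{2Rv}}$, and $|\lambda-y|\ge s+v$ for all $\lambda\in\Lambda$. By the inequality between arithmetic and geometric means,
\[
(s+v)^4\ge\tfrac{256}{27}s^3v\ge512\,\tau^2Rv,\qquad\text{so}\qquad2\sqrt{2Rv}\le\frac{(s+v)^2}{8\tau}.
\]
Since $G_t(x)\le\sqrt2\,e^{-x^2/(8\tau)}G_{2t}(x)$ for $t\le1$, we get $|f(y)|^2G_t(\lambda-y)\le\sqrt2\,G_{2t}(\lambda-y)$. The region $|y|\le r$ thus contributes at most $CBR$. Altogether $Q_\Lambda(f)\le CBR$. With \eqref{eq:big}, this gives
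\[
B/A\ge C^{-1}R^{-3}\exp\bigl(2R-8(\tau^2R)^{1/3}\bigr),
\]
which implies the lower bound for large $R$.
\end{proof}

\subsection{Seeing into a gap}
For $\rho>0$ let
\[
\Omega=\C\setminus\{x\in\R:|x|\ge\rho\},\qquad\Gamma(z)=\operatorname{Re}\sqrt{\rho^2-z^2},
\]
with the principal root. The function $\Gamma$ is harmonic in $\Omega$, continuous on $\C$, and zero on the slits.

\begin{lemma}\label{lem:PL}
If $g\in PW_1$ and $|g(x)|\le\varepsilon$ for real $|x|\ge\rho$, then $|g|\le\varepsilon e^{\Gamma}$ on $\C$. Moreover, for real $y$ and $v$ with $|y|<\rho$,
\begin{equation}\label{eq:vert}
\Gamma(y+iv)\le\Gamma(y)+\frac{\rho^2v^2}{2\Gamma(y)^3}.
\end{equation}
\end{lemma}

\begin{proof}
With $q=\rho^2-z^2$ we have $\Gamma^2=(|q|+\operatorname{Re}q)/2$. From $|q|\ge|z|^2-\rho^2$ we get $\Gamma(z)\ge|\operatorname{Im}z|$. So $\ln|g/\varepsilon|-\Gamma$ is subharmonic and bounded above in $\Omega$, and it is at most $0$ on the slits. The Phragm\'en-Lindel\"of principle gives the first claim. For $z=y+iv$ we have $\operatorname{Re}q=\Gamma(y)^2+v^2$ and $\operatorname{Im}q=-2yv$. Hence
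\[
\Gamma(z)^2\le\operatorname{Re}q+\frac{(\operatorname{Im}q)^2}{4\operatorname{Re}q}\le\Gamma(y)^2+v^2+\frac{y^2v^2}{\Gamma(y)^2}=\Gamma(y)^2+\frac{\rho^2v^2}{\Gamma(y)^2},
\]
and \eqref{eq:vert} follows.
\end{proof}

\begin{prop}\label{prop:obs}
For the heat flow, let $E(f)^2=\int_0^1\int_{|x|\ge R}|f_t(x)|^2\dd x\dd t$. If $R$ is large enough in terms of $\tau$, then
\[
\norm f^2\le\exp\bigl(2R-\tfrac1{60}(\tau^2R)^{1/3}\bigr)E(f)^2,\qquad f\in PW_1 .
\]
\end{prop}

\begin{proof}
Let $f\ne0$ and $E=E(f)>0$.

\emph{Step 1: two time slices.} Choose $t_0\in[0,\frac13]$ and $t_1\in[\frac23,1]$ with $\int_{|x|\ge R}|f_{t_j}|^2\le3E^2$ for $j=0,1$. Put
\[
g_j=\tfrac12\un_{[-1,1]}*f_{t_j},\qquad\rho=R+1,\qquad\varepsilon=2E,\qquad a=\tau(t_1-t_0)\in[\tau/3,\tau].
\]
Then $\widehat{g_1}=e^{-a\xi^2}\widehat{g_0}$, and
\begin{equation}\label{eq:g0}
\norm{g_0}\ge e^{-\tau}(\sin1)\norm f,\qquad\int_{|x|\ge\rho}|g_0|^2\le3E^2 .
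\end{equation}
By Cauchy-Schwarz, $|g_j(x)|\le\varepsilon$ for real $|x|\ge\rho$. Lemma \ref{lem:PL} gives $|g_j|\le\varepsilon e^\Gamma$. In particular,
\[
H=\ln|g_0/\varepsilon|-\Gamma
\]
is subharmonic and nonpositive in $\Omega$. Set $s=(a^2\rho)^{1/3}$, so that $a\sqrt\rho=s^{3/2}$.

\emph{Step 2: a gain near the end of the gap.} For all real $x$ and $w$,
\begin{equation}\label{eq:back}
g_0(x)=\frac1{\sqrt{4\pi a}}\int_\R g_1(x+w+iv)\,e^{(w+iv)^2/(4a)}\dd v .
\end{equation}
Indeed, a shift of contour gives $(4\pi a)^{-1/2}\int e^{i\xi(w+iv)}e^{(w+iv)^2/(4a)}\dd v=e^{a\xi^2}$, and \eqref{eq:back} follows by Fourier inversion and Fubini's theorem.

Let $0\le x\le\rho-4s$, and choose $w=2ax/\Gamma(x)$. Since $\Gamma(x)^2\ge4s\rho$, we have $0\le w\le s$. So $y=x+w$ satisfies $\Gamma(y)^2\ge3s\rho$, and $\Gamma(y)^3\ge4a\rho^2$. By \eqref{eq:vert}, $\Gamma(y+iv)\le\Gamma(y)+v^2/(8a)$. Inserting this in \eqref{eq:back} yields
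\[
|g_0(x)|\le\sqrt2\,\varepsilon\exp\Bigl(\Gamma(x+w)+\frac{w^2}{4a}\Bigr).
\]
As $\Gamma$ is concave on $[-\rho,\rho]$, we have $\Gamma(x+w)\le\Gamma(x)-wx/\Gamma(x)$. Therefore
\begin{equation}\label{eq:gain}
H(x)\le\ln\sqrt2-\frac{ax^2}{\rho^2-x^2},\qquad0\le x\le\rho-4s .
\end{equation}

\emph{Step 3: carrying the gain to the centre.} The map $\zeta=\sqrt{(\rho-z)/(\rho+z)}$ sends $\Omega$ conformally onto the right half-plane, and we now regard $H$ as a function of $\zeta$. For $0\le x<\rho$ we have $0<\zeta\le1$ and
\[
\rho-x=\frac{2\rho\zeta^2}{1+\zeta^2}\ge\rho\zeta^2,\qquad\frac{x^2}{\rho^2-x^2}=\frac{(1-\zeta^2)^2}{4\zeta^2}.
\]
Let $\alpha=2\sqrt{s/\rho}$. As $R\to\infty$, we have $\alpha\to0$ and $a/\alpha^2\to\infty$. So for large $R$, \eqref{eq:gain} shows that
\[
H\le-\delta\quad\text{on }[\alpha,2\alpha],\qquad\delta:=\frac a{20\alpha^2}.
\]
Consider the Green potential
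\[
U(\zeta)=\frac1\alpha\int_\alpha^{2\alpha}\ln\Bigl|\frac{\zeta+v}{\zeta-v}\Bigr|\dd v .
\]
It is continuous on the closed right half-plane, harmonic off $[\alpha,2\alpha]$, and zero on the imaginary axis and at infinity. On $[\alpha,2\alpha]$ it is at most $\ln4+1+\ln2<4$. The maximum principle gives $H\le-\delta U/4$.

For real $\zeta\in(2\alpha,1]$ the integrand of $U$ is at least $2v$, so $U(\zeta)\ge3\alpha$. The interval $0\le x\le\rho/2$ corresponds to $3^{-1/2}\le\zeta\le1$, and on it we obtain
\[
H\le-\frac{3\delta\alpha}4=-\frac{3a}{80\alpha}=-\frac{3s}{160}.
\]
The same holds on $[-\rho/2,0]$, by reflection. On the rest of $[-\rho,\rho]$ we have $\Gamma\le\sqrt3\rho/2$. Hence $|g_0|\le\varepsilon e^{\rho-3s/160}$ on $[-\rho,\rho]$ when $R$ is large. With \eqref{eq:g0},
\[
\norm f^2\le CR\,e^{2R-3s/80}E^2 .
\]
Finally, $3s/80\ge\frac3{80}(\tau^2R/9)^{1/3}\ge\frac1{56}(\tau^2R)^{1/3}$, so the factor $CR$ is absorbed for large $R$.
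\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:gap}]
Let $\Lambda=\eta\Z\setminus(-R,R)$, where $R/\eta$ is a positive integer. For $g\in PW_1$, Bernstein's inequality gives
\[
\Bigl|\eta\sum_{\lambda\in\Lambda}|g(\lambda)|^2-\int_{|x|\ge R}|g|^2\Bigr|\le\eta\int_\R\bigl|(|g|^2)'\bigr|\le2\eta\norm g^2 .
\]
Hence $|\eta Q_\Lambda(f)-E(f)^2|\le2\eta\norm f^2$. Since $E(f)\le\norm f$, the bound follows from Proposition \ref{prop:obs} on letting $\eta\to0$.
\end{proof}

\subsection{Gaps for other kernels}
The gap estimate of \cite[Theorem 4.4]{AGHJKR} is linear in $\kappa$ and assumes that $\widehat\phi$ is $C^1$ on the whole band. Regularity on any part of the band gives more. In particular, the gaps are $O(1+\ln\kappa)$ for all the kernels of Example \ref{ex}.

\begin{prop}\label{prop:other}
Let $\phi\in\Phi$ and $\Lambda\cap(-R,R)=\emptyset$. If $\widehat\phi$ is $C^k$ on some open interval $J\subset(-1,1)$, then $\kappa(\Lambda)\ge R^{2k}/C_k$, where $C_k$ depends on $k$ and $\phi$. If $\widehat\phi$ is real-analytic on $J$, then $\kappa(\Lambda)\ge e^{R/C}/C$.
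\end{prop}

\begin{proof}
Let $\widehat f=\chi\in C_c^k(J)$. Then $x^kf_t\in PW_1$, and \eqref{eq:bessel} gives
\[
Q_\Lambda(f)\le R^{-2k}B_0\sup_{0\le t\le1}\norm{x^kf_t}^2\le R^{-2k}B_0\sup_{0\le t\le1}\norm{(\chi e^{-t\psi})^{(k)}}^2 .
\]
This proves the first claim.

In the analytic case we use Ehrenpreis cutoffs. Convolve the indicator of a fixed subinterval with $k+1$ normalized box functions, each of width a small multiple of $1/k$. The resulting $\chi$ is supported in a fixed compact subset of $J$, equals $1$ on a fixed interval, and satisfies $|\chi^{(j)}|\le(Ck)^j$ for $j\le k$. On its support, Cauchy's estimates give $|(e^{-t\psi})^{(j)}|\le C^{j+1}j!$. By Leibniz's rule, $\norm{(\chi e^{-t\psi})^{(k)}}\le(C_2k)^k$, with $C_2$ independent of $k\ge1$. Thus $\kappa(\Lambda)\ge C^{-1}(R/(C_2k))^{2k}$. Take $k=\lfloor R/(eC_2)\rfloor$ if $R\ge eC_2$, and use $\kappa\ge1$ otherwise.
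\end{proof}

\end{document}
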